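\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}

\newcommand{\lcp}{\mathrm{lcp}}
\newcommand{\LZ}{\mathrm{LZ}}
\newcommand{\occ}{\mathrm{occ}}
\newcommand{\own}{\mathrm{owner}}
\newcommand{\dep}{\mathrm{depth}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\title{A Simple Index for LZ77-Compressed Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bille, G{\o}rtz, and Steiner showed that a string of length $n$ can be indexed in $O(n)$ space so that, given the $z$-phrase LZ77 parse of a pattern of length $m$, all $\occ$ occurrences of the pattern can be reported in $O(z+\log m+\occ)$ time. We give a short proof of this theorem. It rests on one observation: among the suffixes that could match the last phrase of the pattern, it suffices to keep one for each copy offset, and there are fewer than $m$ offsets. An ordinary binary search then replaces the fingerprints and tree decompositions of the original solution, and self-referencing phrases need no special treatment.
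\end{abstract}

\section{Introduction}

An index for a string $S$ of length $n$ is a data structure that takes a pattern $P$ and reports every position at which $P$ occurs in $S$. In the \emph{string indexing with compressed pattern problem}, introduced by Bille, G{\o}rtz, and Steiner~\cite{BGS}, the query is the Lempel-Ziv 1977 (LZ77) parse~\cite{ZL,SS} of $P$, as when a client compresses its requests to a server. The number $z$ of phrases in the parse can be far smaller than the length $m$ of the pattern, and we want the query time to be governed by $z$.

Decompressing $P$ and searching a suffix tree costs $O(m+\occ)$ time, where $\occ$ is the number of occurrences. Gagie et al.~\cite{Gagie} avoid decompression by turning the parse into a grammar and merging suffix array intervals. As noted in~\cite{BGS}, with the merging structure of Fischer et al.~\cite{Fischer} this gives linear space and $O(z\log(m/z)\log\log n+\occ)$ query time. Bille et al.\ obtained the following bound, which we reprove.

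\begin{theorem}[\cite{BGS}]\label{thm:main}
A string $S$ of length $n$ can be stored in $O(n)$ space so that, given the LZ77 parse of a pattern $P$ of length $m$, all occurrences of $P$ in $S$ can be reported in $O(z+\log m+\occ)$ worst-case time, where $z$ is the number of phrases. The phrases may be self-referencing.
\end{theorem}

The original proof has two parts. The first searches the \emph{phrase trie}, which stores the parses of all suffixes of $S$. This leaves one phrase unmatched, and a binary search over the suffixes below the current node matches it in $O(\log n)$ time. The second and longer part brings this term down to $O(\log m)$. It slices the suffix tree at depths that are powers of two, splits each slice by an ART decomposition, and searches the pieces with collision-free Karp-Rabin fingerprints. Further arguments compute and verify the fingerprints of self-referencing phrases, and reduce the space from $O(n\log n)$ back to $O(n)$. The authors mention z-fast tries~\cite{BBV}, which also use fingerprints, as an alternative. We know of no other proof.

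We show that the second part can be dropped. A phrase that starts at position $p$ copies from one of only $p$ offsets. If two phrases leave the same trie node with the same offset, then the shorter one spells a prefix of the longer one, and any pattern that ends inside the shorter one is also found through the longer one. So we keep one suffix per offset, and the binary search runs over at most $p<m$ suffixes.

This pruning is the new ingredient. The phrase trie, and the binary search with constant-time phrase comparisons, are due to Bille et al.~\cite{BGS}; we prove the facts that we need about them from scratch. We store the trie as a single hash table, using the incremental path decomposition of Kanda et al.~\cite{Kanda}. The only results used without proof in the proof of Theorem~\ref{thm:main} are perfect hashing and constant-time longest common prefix queries.

Section~\ref{sec:prelim} fixes notation and proves two basic properties of LZ77. Section~\ref{sec:index} proves Theorem~\ref{thm:main}. Section~\ref{sec:other} covers the other types of queries considered in~\cite{BGS}.

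\section{Preliminaries}\label{sec:prelim}

We work on a word RAM where a character, a position, or a length fits in a word, and we measure space in words. Positions start at $0$, and $T[a,b)$ denotes $T[a]\cdots T[b-1]$. We append to $S$ a character $S[n]=\$$ that appears nowhere else in $S$ and in no pattern. For $0\le j\le n$, let $S_j$ be the suffix $S[j]\cdots S[n]$. Patterns are nonempty.

\paragraph{Standard Tools}
The \emph{suffix array} lists the positions $0,\dots,n$ in the lexicographic order of their suffixes. We write $\lcp(T,T')$ for the length of the longest common prefix of $T$ and $T'$. A structure of size $O(n)$ returns $\lcp(S_i,S_j)$ for any $i,j$ in constant time~\cite{Weiner,HT}. \emph{Perfect hashing}~\cite{FKS} stores $N$ keys of $O(1)$ words each, with associated values, in $O(N)$ space with constant worst-case lookup time; the table is built in $O(N)$ expected time.

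\paragraph{LZ77}
The parse $\LZ(T)$ cuts a string $T$ into \emph{phrases} from left to right. Suppose the next phrase starts at position $p$. If $T[p]$ does not appear in $T[0,p)$, the phrase is the \emph{literal} $T[p]$. Otherwise it is a \emph{copy} $(r,l)$ with \emph{offset} $1\le r\le p$ and \emph{length} $l$, meaning that
\[
T[p+h]=T[p+h-r]\qquad\text{for } 0\le h<l,
\]
where $l$ is as large as possible. Self-references, that is, $l>r$, are allowed. (Everything below also holds if one requires $l\le r$.) As in~\cite{BGS}, ties between offsets are broken consistently: by a fixed rule that does not look past the end of the phrase, such as taking the smallest or the largest offset.

Throughout, $\LZ(P)=f_1\cdots f_z$, the phrase $f_k$ starts at position $p_k$, and $p_{z+1}=m$. All these positions are computed from the parse in $O(z)$ time.

\begin{lemma}\label{lem:prefix}
If $P$ is a prefix of $T$, then $\LZ(T)$ begins with $f_1\cdots f_{z-1}\,g$ for some phrase $g$. If $f_z$ is a literal, then $g=f_z$. If $f_z$ is a copy, then $g$ is a copy that is at least as long.
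\end{lemma}

\begin{proof}
A phrase is determined by its starting position and the text up to and including the first character after the phrase. For $f_1,\dots,f_{z-1}$ this text lies within $P$, so by induction $T$ has the same first $z-1$ phrases. The next phrase starts at $p_z$. The character there is new in $T$ exactly when it is new in $P$, and a copy that is possible in $P$ is possible in $T$.
\end{proof}

The offsets of $g$ and $f_z$ may differ, which is what makes the last phrase difficult. For example, if ties go to the largest offset, then \texttt{abaca} parses as $\mathtt{a}\,\mathtt{b}\,(2,1)\,\mathtt{c}\,(4,1)$, while \texttt{abacac} parses as $\mathtt{a}\,\mathtt{b}\,(2,1)\,\mathtt{c}\,(2,2)$.

The next lemma is a form of the comparison technique of~\cite{BGS}.

\begin{lemma}\label{lem:compare}
Suppose $S_j$ begins with $P[0,p_k)$. In constant time we can decide whether $S_j$ begins with $P[0,p_{k+1})$ and, if it does not, find $\lcp(S_j,P)$ and the lexicographic order of $S_j$ and $P$.
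\end{lemma}

\begin{proof}
Let $p=p_k$. Since $P$ does not contain $\$$, we have $j+p\le n$. If $f_k$ is a literal, compare it with $S_j[p]$. If $f_k=(r,l)$, compute $t=\lcp(S_{j+p},S_{j+p-r})$. Then $S_j[p+h]=S_j[p+h-r]$ for $0\le h<t$, and, since $\$$ is unique, these two characters exist and differ for $h=t$. Whenever $h<l$ and $P$ agrees with $S_j$ before position $p+h$, we have
\begin{equation}\label{eq:copy}
P[p+h]=P[p+h-r]=S_j[p+h-r].
\end{equation}
By induction on $h$, the two strings therefore agree before position $p+\min(t,l)$. If $t\ge l$, the answer is yes. Otherwise (\ref{eq:copy}) gives $P[p+t]=S_j[p+t-r]\ne S_j[p+t]$. So the first mismatch is at $p+t$, and both characters can be read from $S$.
\end{proof}

\section{One Candidate per Offset}\label{sec:index}

\subsection{The Data Structure}

Parse each suffix $S_j$ as a string on its own. A sequence $X$ of phrases is a \emph{node} if it is a prefix of $\LZ(S_j)$ for some $j$. Let $\own(X)$ be the smallest such $j$, and let $\dep(X)$ be the number of characters that $X$ encodes. The empty sequence has owner $0$ and depth $0$. Note that a node is determined by its owner and its depth.

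We do not store the nodes. We store $S$, its suffix array and the inverse of that array, the $\lcp$ structure, and the following two tables, both with perfect hashing.

\paragraph{Jumps}
For every node $X$ and phrase $f$ such that $Xf$ is a node with $\own(Xf)\ne\own(X)$, we store
\[
J[\own(X),\dep(X),f]=\own(Xf).
\]
Thus, if $X$ has owner $i$ and depth $p$, and $Xf$ is a node, then
\begin{equation}\label{eq:owner}
\own(Xf)=\begin{cases} J[i,p,f] & \text{if this entry exists,}\\ i & \text{otherwise.}\end{cases}
\end{equation}

\paragraph{Candidates}
For each pair $(i,p)$ and each offset $r$, consider the entries of the form $J[i,p,(r,l)]$. If there are any, take the one with the largest $l$ and put its value in the array $C[i,p]$. Each array is sorted by the lexicographic order of the corresponding suffixes. Empty arrays are not stored.

\subsection{Algorithm}

\begin{enumerate}
\item \textbf{Walk.} Set $i=0$. In round $k=1,\dots,z$, if the entry $J[i,p_k,f_k]$ exists, replace $i$ by it. If it does not exist, test with Lemma~\ref{lem:compare} whether $S_i$ begins with $P[0,p_{k+1})$; if not, the round \emph{fails} and the walk stops.
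\item \textbf{Search.} If no round fails, $i$ is an occurrence. If a round $k<z$ fails, answer that $P$ does not occur. If round $z$ fails, binary search $C[i,p_z]$ for a suffix that begins with $P$, using Lemma~\ref{lem:compare} for the comparisons. If there is none, answer that $P$ does not occur.
\item \textbf{Report.} Let $j$ be the occurrence found. Scan the suffix array in both directions from the entry of $j$, and report $j$ and each further entry $j'$ as long as $\lcp(S_j,S_{j'})\ge m$.
\end{enumerate}

\subsection{Correctness}

The following lemma says that keeping one candidate per offset loses nothing.

\begin{lemma}\label{lem:candidates}
If $P$ occurs in $S$, then $X=f_1\cdots f_{z-1}$ is a node. Let $i=\own(X)$. If $f_z$ is a literal, then $Xf_z$ is a node. If $f_z$ is a copy, then $P$ occurs at $i$ or at a position in $C[i,p_z]$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:prefix} to a suffix that begins with $P$. It gives a node $Xg$ that encodes a string beginning with $P$. If $f_z$ is a literal, then $g=f_z$. Otherwise $g$ is a copy $(r,l)$. If $\own(Xg)=i$, then $P$ occurs at $i$. If not, the entry $J[i,p_z,(r,l)]$ exists, so $C[i,p_z]$ contains the owner of a node $X(r,l')$ with $l'\ge l$. Copying more characters from the same offset only extends the encoded string. Hence the suffix of this owner also begins with $P$.
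\end{proof}

\paragraph{Only occurrences are found.}
We claim that $S_i$ begins with $P[0,p_k)$ at the start of round $k$, and with $P$ if all rounds succeed. This is trivial for $k=1$. A successful test preserves the claim. So does a jump to $j=J[i,p_k,f_k]$, since by the definition of $J$ the suffix $S_j$ shares its first $p_k$ characters with $S_i$ and continues with the phrase $f_k$. For the same reason, all suffixes in $C[i,p_k]$ begin with $P[0,p_k)$. Thus every use of Lemma~\ref{lem:compare} is valid, and any position found in Step~2 is an occurrence.

\paragraph{An occurrence is found if one exists.}
Whenever $f_1\cdots f_k$ is a node, induction with (\ref{eq:owner}) shows that the first $k$ rounds succeed and leave $i=\own(f_1\cdots f_k)$. Suppose $P$ occurs in $S$. By Lemma~\ref{lem:candidates}, the first $z-1$ rounds succeed and leave $i=\own(f_1\cdots f_{z-1})$. If round $z$ also succeeds, we are done. If it fails, then $P$ does not occur at $i$ and $f_1\cdots f_z$ is not a node. By the same lemma, $f_z$ is a copy and $C[i,p_z]$ contains an occurrence, which the binary search finds.

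Finally, the suffixes that begin with $P$ are consecutive in the suffix array, so Step~3 reports exactly the occurrences.

\subsection{Analysis}

Along the prefixes of $\LZ(S_j)$, the owner starts at $0$, never decreases, and never exceeds $j$. It therefore changes to $j$ at most once, and never if $j=0$. Since every node owned by $j$ is such a prefix, each $j\in\{1,\dots,n\}$ is the value of at most one entry of $J$. So $J$ has at most $n$ entries. Each of them contributes at most one element to the arrays $C$, and the total space is $O(n)$.

The walk takes constant time per phrase. A copy that starts at position $p_z$ has its offset in $\{1,\dots,p_z\}$, so $C[i,p_z]$ has at most $p_z<m$ elements, and the binary search takes $O(1+\log m)$ time. Reporting takes $O(1+\occ)$ time. The total is $O(z+\log m+\occ)$, which completes the proof of Theorem~\ref{thm:main}.

\subsection{Preprocessing}

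Theorem~\ref{thm:main} makes no claim about construction, but the tables are easy to build from the suffix array and the parses of the suffixes, which~\cite{BGS} computes as well. Insert $\LZ(S_0),\dots,\LZ(S_n)$, in this order, into a trie with hashed edges. Each node is created by its owner, and for $j\ge1$ the first edge created by $S_j$ gives the entry of $J$ with value $j$. Hashing on $(i,p,r)$ selects the longest copies, and one pass over the suffix array fills the arrays $C$ in sorted order. This takes $O(\sum_j z_j)$ expected time, where $z_j$ is the number of phrases of $S_j$. The construction in~\cite{BGS} additionally spends $O(n^2)$ expected time on finding a collision-free fingerprint function when self-references are allowed. That step is not needed here.

\section{Other Queries}\label{sec:other}

Bille et al.\ also support counting, and finding the longest prefix of $P$ that occurs in $S$. Both are possible here in $O(n)$ space and $O(z+\log m)$ time.

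\paragraph{Counting}
Steps 1 and 2 give an occurrence $j$, if there is one. The number of occurrences is the number of leaves below the highest ancestor of leaf $j$ in the suffix tree that has string depth at least $m$. This ancestor is at most $m$ edges from the root. We store string depths and leaf counts, and find it by binary search on the number of edges. Each probe is a level ancestor query, which takes constant time with a linear-space structure~\cite{BF}.

\paragraph{Longest Prefix}
If round $k$ fails, for any $k$, binary search $C[i,p_k]$ for $P[0,p_{k+1})$, and return the longest match with $P$ among $S_i$ and the probed suffixes. Lemma~\ref{lem:compare} gives the length of each match, where we count a match of the whole phrase as $p_{k+1}$.

To see that this is correct, let $P'$ be the longest prefix of $P$ that occurs in $S$. If $|P'|=p_k$, then $P'$ occurs at $i$. Otherwise, by Lemma~\ref{lem:prefix}, $\LZ(P')=f_1\cdots f_{k'-1}f'$, where $k'\ge k$ and $P'$ ends within $f_{k'}$. Since round $k$ fails, $f_1\cdots f_k$ is not a node. Lemma~\ref{lem:candidates} applied to $P'$ then forces $k'=k$ and $f'$ to be a copy, and shows that $P'$ occurs at $i$ or at a position in $C[i,p_k]$. The binary search either finds a suffix that begins with $P[0,p_{k+1})$ or probes the lexicographic neighbours of this string in the array, so it sees the longest match there. Step~3, with $|P'|$ in place of $m$, lists the occurrences of $P'$.

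\section{Open Problems}

\begin{itemize}
\item Bille et al.\ ask whether $O(z+\occ)$ time is possible in linear space for self-referencing parses. We have not addressed this. In our index the only additional cost is the single binary search in Step~2.
\item Both proofs rely on the pattern being parsed greedily, with the same tie-breaking rule as the index. Does Theorem~\ref{thm:main} hold when the query is an arbitrary sequence of literals and copies?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BBV}
D.~Belazzougui, P.~Boldi, and S.~Vigna.
Dynamic z-fast tries.
In \emph{Proc.\ SPIRE}, 2010.

\bibitem{BF}
M.~A. Bender and M.~Farach-Colton.
The level ancestor problem simplified.
\emph{Theoret.\ Comput.\ Sci.}, 321(1):5--12, 2004.

\bibitem{BGS}
P.~Bille, I.~L. G{\o}rtz, and T.~A. Steiner.
String indexing with compressed patterns.
\emph{ACM Trans.\ Algorithms}, 2023. Extended abstract in \emph{Proc.\ STACS}, 2020. arXiv:1909.11930.

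\bibitem{Fischer}
J.~Fischer, D.~K{\"o}ppl, and F.~Kurpicz.
On the benefit of merging suffix array intervals for parallel pattern matching.
In \emph{Proc.\ CPM}, 2016.

\bibitem{FKS}
M.~L. Fredman, J.~Koml{\'o}s, and E.~Szemer{\'e}di.
Storing a sparse table with $O(1)$ worst case access time.
\emph{J.\ ACM}, 31(3):538--544, 1984.

\bibitem{Gagie}
T.~Gagie, K.~Karhu, J.~K{\"a}rkk{\"a}inen, V.~M{\"a}kinen, L.~Salmela, and J.~Tarhio.
Indexed multi-pattern matching.
In \emph{Proc.\ LATIN}, 2012. See also arXiv:1011.3491.

\bibitem{HT}
D.~Harel and R.~E. Tarjan.
Fast algorithms for finding nearest common ancestors.
\emph{SIAM J.\ Comput.}, 13(2):338--355, 1984.

\bibitem{Kanda}
S.~Kanda, D.~K{\"o}ppl, Y.~Tabei, K.~Morita, and M.~Fuketa.
Dynamic path-decomposed tries.
\emph{ACM J.\ Exp.\ Algorithmics}, 25, 2020. arXiv:1906.06015.

\bibitem{SS}
J.~A. Storer and T.~G. Szymanski.
Data compression via textual substitution.
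\emph{J.\ ACM}, 29(4):928--951, 1982.

\bibitem{Weiner}
P.~Weiner.
Linear pattern matching algorithms.
In \emph{Proc.\ 14th Symposium on Switching and Automata Theory}, pages 1--11, 1973.

\bibitem{ZL}
J.~Ziv and A.~Lempel.
A universal algorithm for sequential data compression.
\emph{IEEE Trans.\ Inform.\ Theory}, 23(3):337--343, 1977.

\end{thebibliography}

\end{document}
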